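# Simultaneous multicasts with a nearly logarithmic additive term

Claude

*Autonomous unpublished manuscript*

**Abstract.** Haeupler, Hershkowitz and Wajc showed that multicast trees with congestion $C$ and dilation $D$ in an $n$-node network can be scheduled in $O(C+D+\log^2 n)$ rounds. They also showed that an additive term $\Omega(\log n)$ is necessary. We reduce the additive term to $\log n\,(\log\log n)^{1+o(1)}$, and $n$ may be replaced by the largest number of leaves in one tree. We also show that $\Omega(CD)$ rounds can be necessary as soon as $\log n\ge 2CD^2$; the earlier construction needs $\log n\ge C2^{D+1}$. Our bounds determine the worst-case schedule length, for all $C$, $D$ and $n$, up to a factor polynomial in $\log\log n$.

## 1. Introduction

A *simultaneous multicast instance* is a family of rooted trees in a simple $n$-node graph. Each root holds a packet, which must be forwarded along all edges of its tree. Nodes can store and copy packets, and at most one packet crosses each edge in each round. The *congestion* $C$ is the largest number of trees containing one edge. The *dilation* $D$ is the largest depth of a tree. Throughout, $\log$ has base 2.

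### Previous results

When all trees are paths, Leighton, Maggs and Rao [LMR] proved that $O(C+D)$ rounds suffice. For trees, $CD$ rounds suffice trivially. Random delays give $O(C+D\log n)$ and $O((C+D)\log n/\log\log n)$ [LMR, G]. Kumar, Marathe, Parthasarathy and Srinivasan [KMPS] obtained polylogarithmic multiplicative guarantees for more general scheduling problems with tree-like precedence constraints.

To my knowledge, the best previous additive bound and the best previous lower bounds are those of Haeupler, Hershkowitz and Wajc [HHW]:

1. Every instance has a schedule of length $O(C+D+\log^2 n)$.
2. If $C2^{D+1}\le\log n$, some instance needs $CD/2$ rounds.
3. Any general bound $O(C+D)+f(n)$ has $f(n)=\Omega(\log n)$.

They left open the gap between (1) and (3).

### New results

For $x\ge16$ put
$$\varphi(x)=\log x\cdot\log\log x\cdot(\log\log\log x)^2 .$$

**Theorem 1.** *Let $\ell\ge16$. Every instance whose trees have at most $\ell$ leaves each has a schedule of length $O(C+D+\varphi(\ell))$. In particular, every instance on $n\ge 16$ nodes has a schedule of length*
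$$O\big(C+D+\log n\,\log\log n\,(\log\log\log n)^2\big).$$
*A randomized algorithm finds such a schedule in expected polynomial time.*

By (3), the optimal additive term is therefore $(\log n)^{1+o(1)}$. A factor $(\log\log n)^{1+o(1)}$ remains between the two bounds. I do not settle whether $O(C+D+\log n)$ is always achievable.

**Theorem 2.** *Let $C,D\ge2$ and $n$ be integers.*

*(a) If $2CD^2\le\log n$, some $n$-node instance with congestion $C$ and dilation $D$ needs at least $CD/4$ rounds.*

*(b) If $4CD\log D\le\log n$, some such instance needs at least $CD/(24\log D)$ rounds.*

**Corollary 3.** *Let $n$ be sufficiently large.*

*(a) Let $C\ge1$ and $1\le D<n$, and put $m=\min\{CD,\log n\}$. Among $n$-node instances with congestion at most $C$ and dilation at most $D$, the largest optimal schedule length lies between*
$$\Omega\Big(C+D+\frac{m}{(\log\log n)^2}\Big)\quad\text{and}\quad O\big(C+D+m\log\log n\,(\log\log\log n)^2\big).$$

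*(b) Among $n$-node instances, the largest ratio of the optimal length to $C+D$ lies between*
$$\Omega\Big(\frac{\sqrt{\log n}}{(\log\log n)^{3/2}}\Big)\quad\text{and}\quad O\big(\sqrt{\log n\,\log\log n}\;\log\log\log n\big).$$

The earlier results place the ratio in (b) only between $\Omega(\log\log n)$ and $O(\log n/\log\log n)$.

### Method and credit

The schedule of [HHW] cuts each tree into paths, following Sleator and Tarjan [ST]. A packet changes path up to $\log n$ times, and each change costs a frame of $\Theta(\log n)$ rounds.

We use much shorter frames and allow some of them to be overloaded. The resulting delay is bounded by the total load along a walk through the instance, as in delay-sequence arguments (see [LMRR]). The difficulty is that one packet may meet the same walk many times. We control this by giving each packet a random clock whose speed varies at all scales.

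The clock is a version of Häggström and Mossel's construction [HM] of unpredictable walks, a notion due to Benjamini, Pemantle and Peres [BPP]. We use non-monotone amplitudes. We bound multi-point probabilities by a Gram determinant, in the spirit of Berman's local nondeterminism [Be].

The lower bound keeps the idea of [HHW] that branching can guess which packets are late. The saving comes from guessing only $C-1$ packets at each step, chosen so that they delay half of the others.

## 2. Preliminaries

### Jobs and machines

A *job* is a rooted tree whose vertices are *operations*. Each operation uses one *machine*, and distinct operations of a job use distinct machines. A *schedule* gives each operation a positive integer round, later than the round of its parent, so that operations on the same machine get distinct rounds. The congestion is the largest number of operations on a machine. The dilation is the largest number of operations on a root-to-leaf path.

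A multicast instance is a job instance. The machines are the network edges, the operations are the edges of the trees, and each edge at a root starts a separate job. We prove Theorem 1 for job instances.

Conversely, every job instance has a *realization* as a multicast instance. For each machine $e$, create two nodes and an edge $a_eb_e$. Add the edge $b_ea_{e'}$ whenever some operation on $e$ has a child on $e'$. A job uses each machine at most once, so it becomes a tree, rooted at $a_e$ where $e$ is the machine of its root operation. The congestion is unchanged, and dilation $R$ becomes $2R-1$. Every schedule of the realization restricts to a schedule of the jobs.

### Results used

**Paths** [LMR, LMRi]. If every job is a path, a schedule of length $O(C+D)$ exists and can be found in expected polynomial time.

**Local lemma** (Erdős–Lovász; algorithmic form [MT]). Consider finitely many bad events determined by independent variables. Suppose each has probability at most $p$ and shares variables with at most $\Gamma$ events, itself included. If $\Gamma\ge2$ and $\mathrm{e}p\Gamma\le1$, some outcome avoids all bad events. Repeatedly resampling the variables of a violated event finds such an outcome. The expected number of resamplings is at most the number of events divided by $\Gamma-1$.

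**Chernoff bound.** If $Y$ is a sum of independent $\{0,1\}$ variables and $\mathbb EY\le w$, then $\Pr[Y\ge6w]\le2^{-6w}$.

**Cube slicing** (Ball [Ba]; see [LPP, Theorem 1.1]). If $\xi$ is uniform on a unit cube, its orthogonal projection onto any $k$-dimensional subspace has density at most $2^{k/2}$. By a linear change of variables, for linearly independent $y_1,\dots,y_k$, the vector $(\langle y_a,\xi\rangle)_{a\le k}$ has density at most
$$\frac{2^{k/2}}{\operatorname{vol}(y_1,\dots,y_k)}.\tag{1}$$
Here $\operatorname{vol}$ is the $k$-dimensional volume of the spanned parallelepiped. For any ordering of the vectors, it equals the product of the distances from each vector to the span of its predecessors.

### Two lemmas on trees

Write $l(v)$ for the number of leaves in the subtree of an operation $v$. Write $d(v)$ for its depth, with the root at depth 1.

**Lemma 4.** *Let $w\ge1$ and $b\ge2$ be integers. A job of depth at most $D$ with at most $\ell$ leaves can be partitioned into subtrees, called pieces, such that:*

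- *each piece has depth at most $w$ and fewer than $b$ leaves;*
- *each root-to-leaf path meets at most $\lceil D/w\rceil+\lfloor\log_b\ell\rfloor$ pieces.*

*Proof.* Label $v$ by $(\lceil d(v)/w\rceil,\lfloor\log_b l(v)\rfloor)$. Let the pieces be the maximal connected sets of constant label. Both coordinates are monotone along a root-to-leaf path, which gives the second claim. The first coordinate bounds the depth of a piece by $w$.

Suppose a piece has second coordinate $r$. Its leaves are pairwise incomparable, and each has $l\ge b^r$. Its root has $l<b^{r+1}$. So the piece has fewer than $b$ leaves. ∎

The pieces of a job form a rooted tree. The *level* of a piece is its depth in that tree, starting from 1.

**Lemma 5.** *Consider a job of depth at most $D$ with at most $\ell$ leaves. By inserting dummy operations, each on a new machine, we can ensure that every operation has at most two children and the depth is at most $D+\log\ell$. The leaves and the original ancestor relations are preserved.*

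*Proof.* Suppose $v$ has children $u_1,\dots,u_k$ with $k\ge3$. Since $\sum_i l(u_i)=l(v)$, Kraft's inequality gives a binary prefix code with lengths $\lceil\log(l(v)/l(u_i))\rceil$. Replace the edges from $v$ to its children by the code tree, whose new internal vertices are dummy operations.

After doing this everywhere, each original child $u$ of an operation $v$ is at distance at most $1+\log(l(v)/l(u))$ from $v$. The logarithms telescope along each root-to-leaf path. ∎

## 3. A local version of the previous bound

We need the bound of [HHW] with $\ell$ in place of $n$. The proof is theirs, with the local lemma replacing a union bound.

**Lemma 6.** *If every job has at most $2^L$ leaves, where $L\ge2$ is an integer, then there is a schedule of length $O(C+D+L^2)$.*

*Proof.* Put $w=\lceil(C+D)/L\rceil+L$, so that $L\le w$ and $C,D\le wL\le w^2$. Apply Lemma 4 with $b=2$. The pieces are paths of at most $w$ operations, and their levels are at most $2L$.

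Give each job an independent uniform delay $x\in\{0,\dots,L-1\}$, and put its pieces of level $d$ in frame $d+x$. There are at most $3L$ frames.

For each machine and frame, the bad event is that at least $6w$ pieces in the frame use the machine. The expected number of such pieces is at most $C/L\le w$, so the event has probability at most $2^{-6w}$.

Each event depends on at most $C$ jobs. Each job has at most $D2^L$ operations, so it affects at most $3LD2^L$ events. We may therefore take $\Gamma=3w^52^w$. Since $w\le2^{w-1}$, we have $\mathrm{e}\,2^{-6w}\Gamma\le3\mathrm{e}/32<1$, and the local lemma applies.

Each frame is now a path instance with congestion and dilation $O(w)$. Running the frames in order takes $O(Lw)=O(C+D+L^2)$ rounds. ∎

## 4. A random clock

Write $[N]=\{1,\dots,N\}$. Given $N\ge1$, let $J=2^h$ be the least power of two with $J\ge\log(4N)$, and set
$$K(N)=80J(h+1)^2 .$$
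The function $K$ is nondecreasing, and $K(N)=\Theta(\log N(\log\log N)^2)$ for large $N$.

**Lemma 7 (clock lemma).** *Let $\lambda=1/K(N)$. There is a random strictly increasing map $\tau:[N]\to[4N]$ such that, for every $A\subseteq[4N]$ and every function $g:A\to[N]$,*
$$\mathbb E\,(1+\lambda)^{|\{t\in A\,:\,\tau(g(t))=t\}|}\le1+\frac{2\lambda|A|}{N}.$$

No monotonicity or regularity is assumed of $g$.

*Proof.* **Step 1: amplitudes.** For $0\le s<J$ define
$$\delta_s=\frac1{2J(h+1)}\sum_{\substack{0\le k\le h\\ 2^k\mid s}}2^k .$$
Exactly $J/2^k$ values of $s$ are multiples of $2^k$, so $\sum_s\delta_s=1/2$.

For $0\le i\le j<J$ let $\Delta(i,j)=\max_{i\le s\le j}\delta_s$. Any $r$ consecutive integers include a multiple of $2^{\lfloor\log r\rfloor}$. Hence, for every $j<J$,
$$\sum_{i=0}^j\frac1{\Delta(i,j)}\le2J(h+1)\sum_{r=1}^J2^{-\lfloor\log r\rfloor}\le2J(h+1)^2=\frac1{40\lambda}.\tag{2}$$

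**Step 2: the clock.** For $0\le s<J$, a *cell of scale $s$* is an interval $[c2^{s-1},(c+1)2^{s-1})\subseteq[0,2^J)$ with $c$ an integer. Write $s(I)$ for the scale of a cell $I$.

Take independent variables $\xi_I$ uniform on $[0,1]$, one for each cell. Take also an independent $x_0$ uniform on $[0,N]$. For integers $0\le t\le4N$ put
$$X(t)=-x_0+\frac t2+\sum_I\delta_{s(I)}\,\xi_I\,|I\cap[0,t)| .$$
Then $\frac12\le X(t)-X(t-1)\le1$. Also $X(0)\le0$ and $X(4N)\ge N$.

For $d\in[N]$ let $\tau(d)=\min\{t:X(t)\ge d\}$, which lies in $[4N]$. We have
$$d\le X(\tau(d))<d+1,\tag{3}$$
so $\tau$ is strictly increasing. Call $t\in A$ a *hit* if $\tau(g(t))=t$.

**Step 3: the probability of several hits.** Fix $t_0<\dots<t_k$ in $A$. For $a\in[k]$ define the *gap* $G_a=[t_{a-1},t_a)$, and call $j_a=\lfloor\log|G_a|\rfloor$ its scale. Then $0\le j_a<J$, and $G_a$ contains a whole cell of every scale $s\le j_a$.

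Arrange the gaps in a binary tree as follows. The root is the leftmost gap of largest scale. Its two subtrees are built in the same way from the gaps to its left and the gaps to its right. Let $p_a$ be the scale of the parent of $G_a$, with $p_a=J-1$ for the root. Scales never increase going down the tree. We claim that
$$\Pr[t_0,\dots,t_k\text{ are all hits}]\le\frac1N\prod_{a=1}^k\frac{10}{2^{j_a}\Delta(j_a,p_a)}.\tag{4}$$

Define vectors $y_a$, indexed by cells, by $y_a(I)=\delta_{s(I)}|I\cap G_a|$. Then
$$X(t_a)-X(t_{a-1})=|G_a|/2+\langle y_a,\xi\rangle .$$
Suppose all the $t_a$ are hits. By (3), each $\langle y_a,\xi\rangle$ lies in a fixed interval of length 2, and $X(t_0)$ lies in a fixed interval of length 1. Conditionally on $\xi$, the event concerning $X(t_0)$ has probability at most $1/N$. This proves (4) for $k=0$. For $k\ge1$, by (1) and because $2\cdot\sqrt2\cdot2\sqrt3<10$, it suffices to prove
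$$\operatorname{vol}(y_1,\dots,y_k)\ge\prod_{a=1}^k\frac{2^{j_a}\Delta(j_a,p_a)}{2\sqrt3}.\tag{5}$$

Fix $a$. The gaps in the subtree of $G_a$ form a consecutive run. Let $\mathcal B$ consist of the gaps immediately to the left and right of this run, when they exist. By induction down the tree, every member of $\mathcal B$ is a proper ancestor of $G_a$. So every member of $\mathcal B$ has scale at least $p_a$.

Choose $s\in[j_a,p_a]$ with $\delta_s=\Delta(j_a,p_a)$. Take a cell of scale $j_a$ inside $G_a$, and let $I$ be the cell of scale $s$ containing it. Thus $|I\cap G_a|\ge2^{j_a-1}$. For each $G\in\mathcal B$ choose a cell $I_G\subseteq G$ of scale $s$. Writing $\mathbf e_I$ for coordinate vectors, set
$$z=\mathbf e_I-\sum_{G\in\mathcal B}\frac{|I\cap G|}{|I|}\,\mathbf e_{I_G}.$$
The cells involved are distinct, so $\|z\|\le\sqrt3$. The inner products with $z$ are as follows.

- We have $\langle y_a,z\rangle=\delta_s|I\cap G_a|\ge2^{j_a-1}\Delta(j_a,p_a)$.
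- If $G_c\in\mathcal B$, the contributions of $I$ and $I_{G_c}$ cancel, so $\langle y_c,z\rangle=0$.
- If $G_c$ is neither in the run nor in $\mathcal B$, then a member of $\mathcal B$ separates it from $G_a$. That member is longer than $I$, so $I$ misses $G_c$. Again $\langle y_c,z\rangle=0$.

So $y_a$ has distance at least $2^{j_a}\Delta(j_a,p_a)/(2\sqrt3)$ from the span of the vectors of all gaps outside its subtree. Order the gaps so that each precedes its descendants. Multiplying the distance bounds gives (5), and hence (4).

**Step 4: summing over sets of hits.** Consider a finite sequence of positive integer gap lengths, all of scale at most $j$. Build its tree as in Step 3, but take $p_a=j$ for the root. Give the sequence the value
$$\prod_a\frac{10\lambda}{2^{j_a}\Delta(j_a,p_a)} .$$
Let $Z_r(j)$ be the total value of all such sequences with at most $r$ terms. The empty sequence has value 1, so $Z_0(j)=1$.

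A nonempty sequence splits at its root, of some scale $i\le j$, into two shorter sequences with all scales at most $i$. There are $2^i$ integer lengths of scale $i$. Therefore
$$Z_{r+1}(j)\le1+10\lambda\sum_{i=0}^j\frac{Z_r(i)^2}{\Delta(i,j)}.$$
By (2) and induction on $r$, we get $Z_r(j)\le2$ for all $r$ and $j$.

A nonempty set $S\subseteq A$ is determined by its least element and its sequence of gap lengths. Using (4),
$$\mathbb E(1+\lambda)^{\#\text{hits}}=\sum_{S\subseteq A}\lambda^{|S|}\Pr[\text{every }t\in S\text{ is a hit}]\le1+\frac{\lambda|A|}{N}Z_{4N}(J-1)\le1+\frac{2\lambda|A|}N .$$
∎

## 5. Proof of Theorem 1

Let $L=\max\{\lceil\log\ell\rceil,L_0\}$, where $L_0$ is a sufficiently large absolute integer constant. If $C>L^2$ or $D>L^2$, Lemma 6 gives length $O(C+D)$. So assume $C,D\le L^2$. Put
$$Q=L^7,\qquad w=\lceil K(L^3)\log Q\rceil=\Theta\big((\log L)^2(\log\log L)^2\big).$$
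Then $(\log L)^2\le w\le L$.

### Step 1: pieces

Apply Lemma 5 to every job. Then apply Lemma 4 with this $w$ and with $b=L$. Every piece has depth at most $w$ and fewer than $L$ leaves. It therefore has at most $L^2$ operations and at most $2L^2$ child pieces. All levels are at most
$$N=\Big\lceil\frac{D+L}{w}\Big\rceil+\Big\lceil\frac L{\log L}\Big\rceil\le L^3 .$$
Put $H=4N$ and $\lambda=1/K(N)$. Note that $\lambda w\ge\ln Q$.

Write $P\sim P'$ if the pieces $P$ and $P'$ share a machine or one is the parent of the other. This relation is reflexive and symmetric. Each piece is related to at most $CL^2+2L^2+1\le L^5$ pieces.

A *walk* is a sequence of operations $v_1,\dots,v_H$ in which consecutive operations lie in related pieces. Given one term of a walk, there are at most $Q$ choices for the next term and at most $Q$ for the previous one.

Every operation of a job is reachable from the job's root in exactly $N$ such steps, since a step may stay in place. So a job has at most $Q^N$ operations.

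### Step 2: clocks that make every walk light

Give each job $i$ an independent clock $\tau_i:[N]\to[H]$ from Lemma 7. A piece $P$ of level $d$ in job $i$ gets the *virtual time* $\tau(P)=\tau_i(d)$.

Let $\operatorname{load}_t(e)$ be the number of pieces with virtual time $t$ that use machine $e$. If the operations of a walk use the machines $e_1,\dots,e_H$, its *weight* is $W=\sum_t\operatorname{load}_t(e_t)$.

**Claim.** *The clocks can be chosen so that every walk has weight less than $16C+20Nw$.*

*Proof.* Fix a walk. For job $i$, let $A_i$ be the set of $t$ such that job $i$ uses $e_t$. For $t\in A_i$, the job has exactly one operation on $e_t$. Let $g_i(t)$ be the level of the piece containing that operation. Then
$$W=\sum_i|\{t\in A_i:\tau_i(g_i(t))=t\}|,\qquad \sum_i|A_i|\le CH=4CN .$$
By independence and Lemma 7, $\mathbb E(1+\lambda)^W\le \exp(8\lambda C)$. Since $1+\lambda\ge \exp(\lambda/2)$, Markov's inequality gives
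$$\Pr[W\ge16C+20Nw]\le \exp(-10\lambda Nw)\le Q^{-10N}.$$

This bad event depends on the clocks of at most $CH$ jobs. Conversely, the clock of a job matters only for walks that contain an operation on one of the job's machines. There are at most $CQ^N$ such operations, and each lies on at most $HQ^{H-1}$ walks.

Since $C,H\le Q^N$, each bad event shares variables with at most
$$(CH)^2Q^{N+H}\le Q^{9N}$$
events. The local lemma applies with $\Gamma=Q^{9N}$. ∎

Fix such clocks.

### Step 3: from virtual times to frames

For every piece $P$ and every $t\in[H]$ define
$$k_t(P)=1+\max_{e\text{ used by }P}\Big\lfloor\frac{\operatorname{load}_t(e)}w\Big\rfloor ,$$
and
$$\Phi_0(P)=0,\qquad\Phi_t(P)=k_t(P)+\max_{P'\sim P}\Phi_{t-1}(P').$$
Since $P\sim P$, the value $\Phi_t(P)$ increases with $t$.

Unrolling the recursion gives $\Phi_H(P)=\sum_tk_t(P_t)$ for some pieces $P_1\sim\dots\sim P_H$. In each $P_t$ choose an operation whose machine attains the maximum defining $k_t(P_t)$. These operations form a walk, so the claim gives
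$$\Phi_H(P)\le H+\frac{16C+20Nw}{w}=24N+\frac{16C}w.\tag{6}$$

The *window* of $P$ is the set of $k_t(P)$ consecutive integers ending at $\Phi_t(P)$, where $t=\tau(P)$. Windows have the following property.

$(*)$ *If $P'\sim P$ and $\tau(P')<\tau(P)$, then the window of $P'$ lies entirely before the window of $P$.*

Indeed, with $t=\tau(P)$ we have $\Phi_{\tau(P')}(P')\le\Phi_{t-1}(P')\le\Phi_t(P)-k_t(P)$.

Assign each piece independently to a uniformly random *frame* in its window. By $(*)$, each piece gets a later frame than its parent.

Fix a machine $e$ and a frame $f$. By $(*)$, all pieces that use $e$ and have $f$ in their window share one virtual time $t$. There are at most $\operatorname{load}_t(e)$ of them, and each has a window of size greater than $\operatorname{load}_t(e)/w$. So the expected number of them assigned to $f$ is at most $w$. The bad event that at least $6w$ of them are assigned to $f$ has probability at most $2^{-6w}\le L^{-42}$.

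Each such event depends on at most $C\le L^2$ pieces. A piece uses at most $L^2$ machines and has a window of size at most $C+1$, so it affects at most $2L^4$ events. The local lemma applies with $\Gamma=2L^6$. Fix an assignment that avoids all these events.

### Step 4: scheduling the frames

Regard the pieces in one frame as separate jobs. They have congestion less than $6w$, dilation at most $w$, and fewer than $L$ leaves each. Lemma 6 schedules them in $O(w+(\log L)^2)=O(w)$ rounds.

Run the frames in order and discard the dummy operations. This is a valid schedule. By (6), its length is
$$O(C+Nw)=O\Big(C+D+L+\frac{wL}{\log L}\Big)=O\big(C+D+L\log L\,(\log\log L)^2\big).$$
This is $O(C+D+\varphi(\ell))$.

### Running time

We may take $\ell$ to be the larger of 16 and the actual maximum number of leaves. The applications of the local lemma in Lemma 6 and Step 3 have polynomially many events, each easy to check.

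In Step 2, a walk of maximum weight can be found by dynamic programming over pairs (position, operation). If there are $\nu$ operations, there are at most $\nu Q^{H-1}$ walks. So the expected number of resamplings is at most $\nu Q^{H-1}/(Q^{9N}-1)\le\nu$.

A clock uses $O(2^J)=O(N^2)$ uniform variables and is determined by the integers $\lfloor X(t)\rfloor$. After revealing $r$ bits of each variable, we know every $X(t)$ to within $O(N2^{-r})$. Each $X(t)$ has density at most $1/N$, so the clock is still undetermined with probability $O(N2^{-r})$. Thus a clock can be sampled exactly in expected polynomial time. All remaining steps also take expected polynomial time. ∎

## 6. Proof of Theorem 2

### The instance

Let $R=\lceil D/2\rceil$, so that $D/2\le R\le2D/3$. We use a set $[M]$ of *labels*, with $M=C2^R$ for part (a) and $M=2CR$ for part (b).

A *history* is a sequence $\mathbf F=(F_1,\dots,F_r)$ of pairwise disjoint $(C-1)$-subsets of $[M]$, where $0\le r\le R$. A label is *alive* in $\mathbf F$ if it lies in none of these sets.

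There is an operation $(p;\mathbf F)$ for each nonempty history $\mathbf F$ and each label $p$ alive in it.

- The parent of $(p;F_1,\dots,F_r)$ is $(p;F_1,\dots,F_{r-1})$. If $r=1$, the operation is the root of a job.
- The machine of $(p;F_1,\dots,F_r)$ is the tuple $(F_1,\dots,F_{r-1},\,F_r\cup\{p\})$.

Each machine carries exactly $C$ operations, one for each label in its last set. All operations of a job have the same label, so a job uses each machine at most once. This is a job instance with congestion $C$ and dilation $R$.

Take its realization from Section 2. If $D$ is even, extend one deepest leaf by a new edge, so that the dilation is exactly $D$.

Put $B=\binom MC\le(\mathrm{e}M/C)^C$. Since $M\ge2C$, we have $\binom M{C-1}\le B$. So there are at most $\sum_{r\le R}B^r\le2B^R$ machines and at most $5B^R$ nodes. Since $RC\ge2$,
$$\log(5B^R)\le RC\big(\log(M/C)+3\big).$$
In case (a) this is at most $4CR^2\le2CD^2$. In case (b) it equals $RC(\log R+4)\le4CD\log D$. In both cases the network has at most $n$ nodes, and we add unused nodes to reach $n$.

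### One step

Fix any schedule. For $p$ alive in $\mathbf F$, let $t_{\mathbf F}(p)$ be the round of the operation $(p;\mathbf F)$. For the empty history let this value be 0. It increases as the history is extended, as long as $p$ stays alive.

**Lemma 8.** *Let $\mathbf F$ be a history of length less than $R$. Let $U$ be a set of at least $C$ alive labels, all with $t_{\mathbf F}(p)\ge\theta$. Then there is a $(C-1)$-set $F\subset U$ such that at least half of the labels $p\in U\setminus F$ have $t_{(\mathbf F,F)}(p)>\theta+C/2$.*

*Proof.* Let $S\subseteq U$ have size $C$. The operations $(p;\mathbf F,S\setminus\{p\})$, for $p\in S$, share a machine. They run in distinct rounds, each at least $\theta+1$. So at least half of them run after round $\theta+C/2$.

Choose $S$ uniformly at random, then choose $p\in S$ uniformly, and put $F=S\setminus\{p\}$. With probability at least $1/2$ we have $t_{(\mathbf F,F)}(p)>\theta+C/2$. Conditionally on $F$, the label $p$ is uniform in $U\setminus F$. Hence some $F$ has the required property. ∎

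### Part (a)

Start with the empty history and $U_0=[M]$. Given $U_r$, apply Lemma 8 with $\theta=rC/2$ and append the resulting set $F$ to the history. Let $U_{r+1}$ consist of the labels of $U_r\setminus F$ whose new time exceeds $(r+1)C/2$.

Then $|U_{r+1}|>(|U_r|-C)/2$. By induction, $|U_r|>C(2^{R-r}-1)$. So the lemma applies for every $r<R$, and $U_R$ is nonempty. The schedule therefore has length greater than $RC/2\ge CD/4$.

### Part (b)

Let $\beta=\lfloor\log R\rfloor+2$, so that $M/2^\beta<C$. Let $k=\lfloor R/\beta\rfloor$.

We run $k$ phases, maintaining a history and a set $V$ of alive labels. After $i$ phases, the history has length at most $i\beta$, and every label in $V$ has time at least $iC/2$. Initially the history is empty and $V=[M]$.

In phase $i+1$, set $U=V$ and $\theta=iC/2$. While $|U|\ge C$, do the following.

1. Apply Lemma 8 and append the resulting set $F$ to the history.
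2. Delete $F$ from both $U$ and $V$.
3. Delete from $U$ every label whose time now exceeds $\theta+C/2$.

Each iteration at least halves $|U|$, so there are at most $\beta$ iterations. In particular, the history never grows beyond length $k\beta\le R$. At the end of the phase, delete from $V$ the at most $C-1$ labels still in $U$. This restores the invariant.

In total, $V$ loses at most $k(\beta+1)(C-1)\le2R(C-1)<M$ labels. So $V$ is nonempty at the end, and the schedule has length at least $kC/2$. Its length is also at least $C$. Since $\beta\le3\log D$, the length is at least
$$\frac C2\max\{1,k\}\ge\frac{CR}{4\beta}\ge\frac{CD}{24\log D}.$$
∎

## 7. Proof of Corollary 3

Scheduling one depth at a time takes at most $CD$ rounds. Together with Theorem 1, this bounds the optimal length by
$$O\big(C+D+\min\{CD,\varphi(n)\}\big).$$
This gives the upper bound in (a). The upper bound in (b) follows from
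$$\min\{CD,\varphi(n)\}\le\sqrt{CD\,\varphi(n)}\le(C+D)\sqrt{\varphi(n)} .$$

For the lower bound in (a), first note that $C$ copies of a path with $D$ edges need at least $\max\{C,D\}$ rounds. Next put
$$x=\frac{\log n}{4\log\log n},\qquad C'=\min\{C,\lfloor x\rfloor\},\qquad D'=\min\{D,\lfloor x/C'\rfloor\}.$$
Then $\frac12\min\{CD,x\}\le C'D'\le x$, so $C'D'=\Omega(m/\log\log n)$.

If $C'=1$ or $D'=1$, then $\max\{C,D\}\ge C'D'$ and we are done. Otherwise $4C'D'\log D'\le\log n$. Theorem 2(b) then gives an instance needing
$$\Omega(C'D'/\log\log n)=\Omega\big(m/(\log\log n)^2\big)$$
rounds.

For the lower bound in (b), apply Theorem 2(b) with $C=D=\lfloor\sqrt x\rfloor$. The ratio is at least $D/(48\log D)=\Omega\big(\sqrt{\log n}/(\log\log n)^{3/2}\big)$. ∎
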